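\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\C{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fP{{\mathfrak P}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fc{{\mathfrak c}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\Ann{{\rm Ann}}
\newcommand\Aut{{\rm Aut}}
\newcommand\End{{\rm End}}

\begin{document}

\title[Linear pseudofinite groups with NIP theory]{The $p$-adic structure of linear pseudofinite groups with NIP theory}
\author{Claude}
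\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C60; Secondary 03C45, 20D15, 20E18, 20H25}
\keywords{pseudofinite group, pseudofinite ring, NIP theory, $p$-adic analytic group}

\begin{abstract}
Let $\C$ be a class of finite subgroups of groups $\GL_n(R)$, with $n$ fixed and $R$ any commutative ring, and suppose that the infinite ultraproducts of members of $\C$ have NIP theory. We show that, up to bounded index and modulo a soluble normal subgroup of bounded derived length, each member of $\C$ is a direct product of $p$-groups of bounded rank, for bounded primes $p$. Without any linearity assumption, we show that the Fitting height of the soluble radical is bounded and that the Sylow subgroups for large primes are abelian. In particular, every torsion-free pseudofinite group with NIP theory is soluble. The main tool is an integrality theorem for pseudofinite rings with NIP theory.
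\end{abstract}

\maketitle

\section{Introduction}

A group is {\em pseudofinite} if it is infinite and elementarily equivalent to an ultraproduct of finite groups. A theory is {\em NIP} if every uniformly definable family of sets in its models has finite Vapnik--Chervonenkis dimension. Following Macpherson and Tent \cite{mt12}, we call a class of finite groups an {\em NIP class} if all its infinite ultraproducts have NIP theory. This paper concerns the question of how a pseudofinite group with NIP theory can fail to be soluble-by-finite.

Stable pseudofinite groups are soluble-by-finite \cite{mt07}. In \cite{mt12} the same conclusion was obtained for NIP pseudofinite groups with a bound on the length of chains of centralisers, using a theorem of Khukhro \cite{khukhro}. Solubility of the radical under a weaker chain condition was recently proved by Hempel and Karhum\"aki \cite{hk}. The result of \cite{mt12} applies to linear groups over fields. It fails for linear groups over rings: as shown in the same paper, the groups $\SL_2(\Z/p^k\Z)$, for fixed $p$, form an NIP class whose infinite ultraproducts are not soluble-by-finite.

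This example suggests that $p$-adic analytic groups are the only obstruction to solubility. Macpherson and Tent \cite{mt16} confirmed this for {\em full} profinite groups, that is, those in which the family of all open subgroups is made uniformly definable. Such a group is NIP exactly when it is virtually a finite product of compact $p$-adic analytic groups. Fullness supplies enough definable subgroups to bound the rank directly. Without it they obtained an open prosoluble subgroup, and remarked on the difficulty of going further \cite[Section 5]{mt16}.

Our main theorem confirms the suggestion for linear groups over arbitrary commutative rings. The {\em rank} of a finite group is the least $r$ such that all its subgroups can be generated by $r$ elements. Bounded rank is the finite counterpart of analyticity, since a pro-$p$ group is $p$-adic analytic if and only if its finite quotients have bounded rank \cite{ddms}.

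\begin{theorem}\label{main}
Let $n\in\N$, and let $\C$ be an NIP class of finite groups, each of which embeds in $\GL_n(R)$ for some commutative ring $R$. Then there is $d\in\N$ such that every $G\in\C$ has normal subgroups $S\leq H$ with the following properties:

{\rm (i)} $S$ is soluble of derived length at most $d$;

{\rm (ii)} $H/S$ is a direct product of $p$-groups of rank at most $d$, for distinct primes $p\leq d$;

{\rm (iii)} $|G:H|\leq d$.
\end{theorem}

The NIP hypothesis refers to the pure language of groups. The rings and the embeddings may vary with $G$, and nothing is assumed about their model theory. There is a profinite consequence, in which fullness is not required.

\begin{corollary}\label{profinite}
Let $R$ be a commutative profinite ring and $\Gamma$ a closed subgroup of $\GL_n(R)$. Suppose that the congruence subgroups of $\Gamma$ corresponding to some basis of open ideals of $R$ are uniformly definable in an NIP expansion of $\Gamma$. Then $\Gamma$ has a closed soluble normal subgroup $S$ such that $\Gamma/S$ is virtually a direct product of finitely many compact $p$-adic analytic groups.
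\end{corollary}

As one step we prove the following, for which linearity is not needed. We write $R(G)$ for the soluble radical of a finite group $G$.

\begin{theorem}\label{general}
Let $\C$ be any NIP class of finite groups. Then there is $d\in\N$ such that, for every $G\in\C$, the Sylow $p$-subgroups of $G$ are abelian for all $p>d$, and $R(G)$ has Fitting height at most $d$.
\end{theorem}

\begin{corollary}\label{torsion}
Let $G$ be a pseudofinite group with NIP theory. Suppose that for each prime $p$ there is $k$ such that $G$ has no element of order $p^k$. Then $G$ has a definable soluble normal subgroup of finite index. If $G$ is torsion-free, then $G$ is soluble.
\end{corollary}

Both theorems depend on a result about rings. Rings are associative and have an identity. Let $\Z^*$ denote the ultrapower of $\Z$ for the ultrafilter in use. An element of an ultraproduct of rings is {\em integral} if it is a root of a monic polynomial in $\Z^*[T]$, of finite degree.

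\begin{theorem}\label{rings}
Let $\Lambda$ be an ultraproduct of finite rings, with respect to a non-principal ultrafilter on $\N$. If $\Lambda$ has NIP theory, then every element of $\Lambda$ is integral. Moreover, only finitely many primes of $\Z^*$ divide the characteristic of $\Lambda$, and these are all finite.
\end{theorem}

Ultraproducts of the rings $\Z/m\Z$ were analysed by Bello Aguirre \cite{bello}. For other recent work on NIP rings, see \cite{johnson} and \cite{ddt}. Theorem~\ref{rings} is applied to groups through rings of operators attached to commutator maps. The construction is a variant of Myasnikov's ring of scalars of a bilinear map \cite{myasnikov}.

Section 2 contains lemmas on definable envelopes. In Section 3 we prove Theorem~\ref{rings} and deduce a dichotomy for an element $\sigma$ normalising a definable nilpotent group: it acts integrally, modulo a subgroup $B$ such that the whole coset $\sigma B$ consists of conjugates of $\sigma$. Theorem~\ref{general} is proved in Section 4. In Section 5 we show that integral actions lead to finite rank. In Section 6 we use characteristic polynomials to control $B$ in linear groups, and so prove Theorem~\ref{main}. We conjecture that Theorem~\ref{main} holds for all NIP classes, but we have not proved this; see Remark~\ref{final}.

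We use the following known results. The second assertion of Theorem~\ref{radical} rests on the classification of finite simple groups.

\begin{theorem}[{\cite{wilson}; \cite[Proposition 1.2, Lemma 2.1]{mt12}}]\label{radical}
A single formula $\psi(x)$ defines $R(G)$ in all finite groups $G$. In a pseudofinite group with NIP theory, $\psi$ defines a subgroup of finite index.
\end{theorem}

\begin{theorem}\label{fields}
{\rm (i) (Duret \cite{duret})} No infinite ultraproduct of finite fields is NIP.

{\rm (ii) (Kaplan, Scanlon, Wagner \cite{ksw})} In an infinite NIP field of characteristic $p>0$, the map $x\mapsto x^p-x$ is surjective. In particular, $\F_q((t))$ is not NIP.

{\rm (iii) (Shelah \cite{shelah})} An NIP structure remains NIP when expanded by externally definable sets, that is, by traces of sets definable in an elementary extension.
\end{theorem}

\begin{theorem}\label{groups}
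{\rm (i) (Zelmanov \cite{zelmanov}, with Hall and Higman \cite{hh})} The order of a finite soluble group is bounded in terms of its exponent and its number of generators.

{\rm (ii) (Zassenhaus; see \cite{wehrfritz})} The derived length of a soluble subgroup of $\GL_n(K)$, for $K$ a field, is bounded in terms of $n$.

{\rm (iii)} If $P$ is a finite $p$-group of rank $r$, then the rank of any $p$-subgroup $Q$ of $\Aut(P)$ is bounded in terms of $r$.
\end{theorem}

For abelian $P$, part (iii) is \cite[Lemma 7.44]{robinson}. The general case follows: a maximal $Q$-invariant abelian normal subgroup $A$ of $P$ is self-centralising, so $C_Q(A)$ acts trivially on $P/A$ and embeds in $A^r$.

\section{Definable envelopes}

We work in an ultraproduct of finite structures, with respect to a non-principal ultrafilter on $\N$, and assume that it has NIP theory. {\em Definable} means interpretable with parameters in this structure. An object is {\em internal} if it is an ultraproduct of corresponding objects, its {\em components}. Definable objects are internal, but we never apply NIP to objects which are merely internal. By {\em saturation} we mean that a decreasing sequence of non-empty internal sets has non-empty intersection. The members of these sets may themselves be internal subgroups or other internal objects.

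The words `soluble' and `nilpotent' have their usual meaning. An internal group is {\em pseudosoluble}, {\em pseudonilpotent}, or a {\em pseudo-$p$-group} if its components are soluble, nilpotent, or $p$-groups respectively. It has {\em finite rank} if its components have bounded rank. For internal $X$, the internal subgroup generated by $X$ is written $\langle X\rangle^*$. Derived subgroups of internal groups are taken componentwise, unless we call them abstract.

The first lemma is the Baldwin--Saxl condition \cite{bs}.

\begin{lemma}\label{BS}
Let $\cF$ be a uniformly definable family of subgroups of a definable group $G$. There is $d\in\N$ such that the following hold.

{\rm (i)} There are no $x_0,\ldots,x_d\in G$ and $H_0,\ldots,H_d\in\cF$ with $x_i\in H_j\Leftrightarrow i\neq j$.

{\rm (ii)} The intersection of an internal subfamily of $\cF$ is the intersection of at most $d$ of its members.

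{\rm (iii)} Every internal $X\subseteq G$ has a subset $X_0$ of size at most $d$ such that each member of $\cF$ containing $X_0$ contains $X$.
\end{lemma}

\begin{proof}
Given elements as in (i), the product $\prod_{i\in I}x_i$ lies in $H_j$ exactly when $j\notin I$. So NIP bounds $d$. For (ii) and (iii), choose in each component a minimal subfamily, or subset, with the required property. If it had more than $d$ members, minimality would give a configuration as in (i).
\end{proof}

In particular, the centralisers of internal subsets of $G$ are uniformly definable. If $W\leq G$ and $g\in N_G(W)$, let $T(W,g)$ be the subgroup
$$T(W,g):=\{x\in N_G(W):[g,x]\in W\}.$$
Let $\cF_G$ consist of the centralisers $W$ of internal subsets of $G$, together with the groups $T(W,g)$ for such $W$. For internal $X\subseteq G$, let $X^\sharp$ be the intersection of the members of $\cF_G$ which contain $X$. By Lemma~\ref{BS}(ii), all the groups $X^\sharp$ belong to one uniformly definable family $\cW_G$. Clearly $N_G(X)$ normalises $X^\sharp$.

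Definable envelopes in NIP groups were studied by Shelah \cite{shelah} and de Aldama \cite{aldama}. The point of the next lemma is that the defining formula does not depend on the nilpotency class.

\begin{lemma}\label{hull}
Let $X$ be an internal subset of a definable group $G$. If every finite subset of $X$ generates a nilpotent group, then $X^\sharp$ is soluble.
\end{lemma}

\begin{proof}
Put $D:=X^\sharp$, choose $X_0\subseteq X$ by Lemma~\ref{BS}(iii) for the family $\cF_G$, and let $H:=\langle X_0\rangle$, of class $m$ say. Every member of $\cF_G$ containing $H$ contains $D$. The groups $W_j:=C_G(D^{(j)})$ are normalised by $D$. We show by induction that $\gamma_{m+1-j}(H)\leq W_j$ for $0\leq j\leq m$. The case $j=0$ is trivial.

Assume the statement for $j<m$, and put $A:=\gamma_{m-j}(H)$. For $g\in A$ we have $H\leq T(W_j,g)$, and hence $D\leq T(W_j,g)$. Thus $[A,D]\leq W_j$, so $[A,D^{(j)},D^{(j)}]=1$. By the Three Subgroups Lemma, $A\leq W_{j+1}$.

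In particular $H\leq W_m$. Hence $D\leq W_m$, that is, $D^{(m)}$ is central in $D$.
\end{proof}

For an internal group $Y$ and $c\in\N$, let $R_c(Y)$ be the internal subgroup generated by all internal normal subgroups of $Y$ of derived length at most $c$.

\begin{lemma}\label{envelope}
Let $Y$ be an internal subgroup of a definable group $G$.

{\rm (i)} $R_c(Y)$ lies in a definable soluble subgroup normalised by $N_G(Y)$. The derived length of $R_c(Y)$ is bounded in terms of $G$ and $c$ only.

{\rm (ii)} If $Y$ is nilpotent and normal in $G$, then $Y$ lies in a definable nilpotent normal subgroup of $G$.
\end{lemma}

\begin{proof}
(i) We use induction on $c$, the case $c=0$ being trivial. Let $X$ be the union of the internal abelian normal subgroups of $Y$. By Fitting's Theorem and Lemma~\ref{hull}, $W:=X^\sharp$ is soluble, and it is normalised by $N_G(Y)$. An internal normal subgroup of $Y$ of derived length at most $c$ has derived length at most $c-1$ modulo $W$. So we may apply induction to the subgroup $YW/W$ of $N_G(W)/W$. The bound independent of $Y$ follows by saturation.

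(ii) Let $Y$ have class $m$. Put $C_0:=1$, and let $C_{j+1}/C_j$ be the centraliser of $YC_j/C_j$ in $G/C_j$. The $C_j$ are definable normal subgroups, and $Y\leq C_m$. The elements of $C_m$ which centralise $C_{j+1}/C_j$ for all $j<m$ form the required subgroup.
\end{proof}

\section{Pseudofinite rings with NIP theory}

{\em Proof of Theorem~\ref{rings}.}
Let $x\in\Lambda$. Replacing $\Lambda$ by the centre of the centraliser of $x$, we may assume that $\Lambda$ is commutative. By Lemma~\ref{BS}(i), applied to the primitive idempotents $e$ and the ideals $(1-e)\Lambda$, the ring $\Lambda$ is a product of finitely many definable local rings. Their residue fields are definable, and so are finite by Theorem~\ref{fields}(i). This proves the statement on the characteristic. We may now assume that $\Lambda$ is local, with maximal ideal $\fm$ and finite residue field.

Suppose that $x$ is not integral. Then $\Sigma:=\{f(x):f\in\Z^*[T]\text{ monic}\}$ is closed under multiplication and does not contain $0$. It meets $\fm$, as $\Lambda/\fm$ is finite. Our aim is to pass from $\Lambda$ to a definable local ring with principal maximal ideal, in which $x$ is still not integral.

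\smallskip

{\em Claim 1.} Some non-nilpotent $\pi\in\fm$ is divisible by every element of $\Sigma$.

{\em Proof of Claim.} Fix $k\in\N$. By Lemma~\ref{BS}(ii), the intersection of the ideals $f(x)\Lambda$, for $f$ monic of degree at most $k$, is a finite subintersection. So it contains an element of $\Sigma$, which is not nilpotent. The claim follows by saturation.

\smallskip

For $z\in\Lambda$ and $m\in\N$ put
$$I_m(z):=\Ann(z)+\pi^m\Lambda,\qquad J(z):=\bigcap_{m\in\N}I_m(z).$$
If $z'$ is a multiple of $z$ then $J(z)\subseteq J(z')$. Call $z$ {\em good} if $\pi^mz\neq0$ for all $m\in\N$.

\smallskip

{\em Claim 2.} There is a good $z$ such that $J(z')=J(z)$ for every good multiple $z'$ of $z$. For such $z$, the ideal $J(z)$ is prime and does not contain $\pi$.

{\em Proof of Claim.} Suppose there is no such $z$. Starting with $z_0=1$ and $a_0=0$, we define good elements $z_i$ and natural numbers $a_i$. The good element $\pi^{a_i}z_i$ has a good multiple $z_{i+1}$ for which there are $m\in\N$ and
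$$y\in J(z_{i+1})\setminus I_m(\pi^{a_i}z_i).$$
Put $a_{i+1}:=a_i+m$, $w_i:=\pi^{a_i}y$ and $H_i:=I_{a_{i+1}}(z_i)$. The choice of $y$ gives $w_i\notin H_i$. If $j>i$ then $w_j\in\pi^{a_{i+1}}\Lambda\subseteq H_i$. If $j<i$ then $w_j\in J(z_{j+1})\subseteq J(z_i)\subseteq H_i$. Since the ideals $\Ann(z)+u\Lambda$ are uniformly definable, this contradicts Lemma~\ref{BS}(i).

Fix $z$ as in the claim and put $J:=J(z)$. If $\pi\in I_2(z)$, then $(1-\pi v)\pi z=0$ for some $v$, and so $\pi z=0$. Hence $\pi\notin J$.

Now let $yy'\in J$ and $y\notin J$. By saturation, $yy'\in\Ann(z)+\pi^\nu\Lambda$ for some positive infinite $\nu\in\Z^*$. As $\pi\in\fm$, there is a least positive $\lambda\in\Z^*$ with $\pi^\lambda z=0$, and $\lambda$ is infinite. Put $z':=\pi^{\max(\lambda-\nu,0)}z$. Then $z'$ is good and $yy'z'=0$. Also $yz'$ is good, since otherwise $y\in\Ann(\pi^mz')\subseteq J(\pi^mz')=J$ for some $m\in\N$. Hence $y'\in\Ann(yz')\subseteq J(yz')=J$.

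\smallskip

Let $O$ be the integral domain $\Lambda/J$, and let $K:=O[1/\pi]$. These rings need not be internal. However, $O/\pi^mO=\Lambda/I_m(z)$ is definable for each $m\in\N$, and is non-zero for $m\geq1$. For $a,b\in\N$ we identify $\pi^{-a}O/\pi^bO$ with $O/\pi^{a+b}O$. The maps between these quotients induced by inclusion and by multiplication in $K$ are then definable.

A {\em lattice} is an additive group $L$ such that, for some $a\in\N$, we have $\pi^aO\subseteq L\subseteq\pi^{-a}O$ and $L/\pi^aO$ is internal. We call $L$ {\em definable} if $L/\pi^aO$ is definable. An {\em order} is a lattice which is a subring of $K$ containing $O$.

\smallskip

{\em Claim 3.} There is a definable order $V$ such that $\{u\in K:uL\subseteq L\}=V$ for every lattice $L$ which is a $V$-module.

{\em Proof of Claim.} As $J$ is prime, saturation gives $c\geq1$ such that $y^2\notin\pi^cO$ whenever $y\in O\setminus\pi O$. Let $V$ be any order, and let $a\in\N$ be least with $V\subseteq\pi^{-a}O$. There is $v\in V$ with $\pi^av\notin\pi O$, and $(\pi^av)^2\in\pi^{2a}V\subseteq\pi^aO$. Hence $a<c$.

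Thus all orders lie between $O$ and $\pi^{-c}O$. They form an internal family, since closure under multiplication can be tested in $O/\pi^{2c}O$. So we may choose a maximal order $V$. If the lattice $L$ is a $V$-module, then $\{u\in K:uL\subseteq L\}$ is an order containing $V$, and hence equals $V$.

We apply this to the conductor $\fc:=\{y\in O:yV\subseteq O\}$, which is a $V$-module containing $\pi^cO$. Now $\fc/\pi^cO$ is the annihilator in $O/\pi^cO$ of the internal set $\pi^cV/\pi^cO$. By Lemma~\ref{BS}(ii), $\fc$ is a definable lattice. Hence so is $V=\{u\in\pi^{-c}O:u\fc\subseteq\fc\}$.

\smallskip

{\em Claim 4.} The definable ring $V/\pi^2V$ has a definable local direct factor $C$, with principal maximal ideal, in which $\pi\neq0$.

{\em Proof of Claim.} This is the classical argument for the invertibility of maximal ideals in a maximal order. As $V\subseteq\pi^{-c}O$, the element $\pi$ is not a unit of $V$. Let $\fn/\pi V$ be an internal maximal ideal of $V/\pi V$. In a finite commutative ring, every maximal ideal has non-zero annihilator. So there is $w\in V\setminus\pi V$ with $w\fn\subseteq\pi V$.

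Then $u:=w/\pi$ satisfies $u\notin V$ and $u\fn\subseteq V$. By Claim 3, there is $\varpi\in\fn$ with $u\varpi\notin\fn$. Let $C$ be the local factor of $V/\pi^2V$ corresponding to $\fn$. For $y\in\fn$ we have $(u\varpi)y=(uy)\varpi$, so $\varpi$ generates the maximal ideal of $C$. If $\pi=0$ in $C$, then $s\pi\in\pi^2V$ for some $s\in V\setminus\fn$. This gives $s\in\pi V\subseteq\fn$, which is absurd.

\smallskip

The natural map $\Lambda\to C$ is an internal ring homomorphism. By Claims 1 and 4, the image of $x$ in $C$ is not integral. By Theorem~\ref{fields}(i), $C$ has a finite residue field $\F_q$, of characteristic $p$ say. If $C/pC$ were finite, then $C$ would be a finitely generated $\Z^*$-module, by Nakayama's Lemma in the components, and all its elements would be integral. So $\bar C:=C/pC$ is infinite.

The components of $\bar C$ are finite local $\F_p$-algebras with principal maximal ideal. Hence $\bar C$ is an ultraproduct of rings $\F_q[t]/(t^{e_i})$, with the $e_i$ unbounded along the ultrafilter. In an elementary extension there is an element $b$ which is divisible by all $t^m$, for $m\in\N$, and which divides every element of $I:=\bigcap_{m\in\N}t^m\bar C$. So $I$ is externally definable. Since $\bar C/I\cong\F_q[[t]]$, Theorem~\ref{fields}(iii) shows that $\F_q((t))$ is NIP. This contradicts Theorem~\ref{fields}(ii). \hfill$\Box$

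\medskip

We next obtain definable rings from bilinear maps.

\begin{lemma}\label{bilinear}
Let $M,M',N$ be definable abelian groups, and $\beta:M\times M'\to N$ a definable biadditive map such that $\beta(x,M')\neq0$ whenever $x\neq0$.

{\rm (i)} No infinite prime divides the order of $M$.

{\rm (ii)} Suppose that $\sigma$ acts as a definable automorphism on each of $M,M',N$, with $\beta(\sigma x,\sigma y)=\sigma\beta(x,y)$. If $\sigma$ is integral on $N$, then it is integral on $M$.
\end{lemma}

\begin{proof}
Let $\Lambda(\beta)$ be the ring of internal endomorphisms $\phi$ of $M$ for which there is an internal map $\phi':M'\to M'$ with $\beta(\phi x,y)=\beta(x,\phi'y)$ for all $x,y$. We show that $\Lambda(\beta)$ is definable.

For this we may factor out the right kernel of $\beta$. By Lemma~\ref{BS}(ii), there are then $a_1,\ldots,a_d\in M$ such that each $y\in M'$ is determined by the values $\beta(a_i,y)$. Given $\phi\in\Lambda(\beta)$, put $b_i:=\phi a_i$. The equations $\beta(a_i,\phi'y)=\beta(b_i,y)$ define $\phi'$ from $\bar b$. The equations $\beta(\phi x,y)=\beta(x,\phi'y)$, for $y\in M'$, then define $\phi$. The tuples $\bar b$ for which all these equations can be solved form a definable set, and this set parametrises $\Lambda(\beta)$.

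As $M$ is a $\Lambda(\beta)$-module, (i) follows from Theorem~\ref{rings}.

For (ii), suppose that $\sigma^k=\sum_{i<k}c_i\sigma^i$ on $N$, where $k\geq1$ and $c_i\in\Z^*$. Define
$$\tilde\beta:M\times(M')^k\to N,\qquad \tilde\beta(x,(y_0,\ldots,y_{k-1})):=\sum_{i<k}\sigma^i\beta(x,y_i).$$
This map is definable and has trivial left kernel. We have $\tilde\beta(\sigma x,\bar y)=\tilde\beta(x,\bar y')$, where $y'_i=\sigma^{-1}(y_{i-1}+c_iy_{k-1})$ and $y_{-1}=0$. So $\sigma$ lies in the definable ring $\Lambda(\tilde\beta)$, and Theorem~\ref{rings} applies.
\end{proof}

\begin{proposition}\label{coset}
Let $Y$ be a definable nilpotent subgroup of a definable group $G$, and let $\sigma\in N_G(Y)$. Then $Y$ has a definable $\sigma$-invariant normal subgroup $B$ such that

{\rm (i)} every element of $\sigma B$ is conjugate to $\sigma$ under $Y$, and

{\rm (ii)} $\sigma$ is integral on every internal $\sigma$-invariant abelian section of $Y/B$.
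\end{proposition}

\begin{proof}
Let $\sigma^Y$ be the set of $Y$-conjugates of $\sigma$, and put
$$B:=\{b\in Y:\sigma^Yb=\sigma^Y\}.$$
This is a definable subgroup, normalised by $Y$ and by $\sigma$, and (i) holds. Put $\bar Y:=Y/B$, and let $1=Z_0\leq Z_1\leq\cdots$ be its upper central series.

Suppose $zB\in Z_1$ and put $c:=[\sigma,z]$, so that $cB\in Z_1$. For $y\in Y$ we have
$$\sigma^yc\in(\sigma c)^yB=\sigma^{zy}B\subseteq\sigma^Y.$$
As the components are finite, $\sigma^Yc=\sigma^Y$, so $c\in B$. Thus $\sigma$ acts trivially on $Z_1$.

For $j\geq1$, commutation gives a $\sigma$-equivariant map $Z_{j+1}/Z_j\times\bar Y\to Z_j/Z_{j-1}$. It is a homomorphism in each variable and has trivial left kernel. The quotient of $\bar Y$ by the right kernel is a definable abelian group. By Lemma~\ref{bilinear}(ii) and induction, $\sigma$ is a root of a monic polynomial $f_j$ on $Z_{j+1}/Z_j$, for each $j$. The product of the finitely many $f_j$ annihilates every section as in (ii).
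\end{proof}

\section{Proof of Theorem~\ref{general}}

It suffices to take an NIP ultraproduct $G$ of finite groups, and to find a bound $d$ which works for almost all its components.

\smallskip

{\em Claim 1.} If $p$ is an infinite prime, then the internal Sylow $p$-subgroups of $G$ are abelian.

{\em Proof of Claim.} Otherwise there are $p$-elements $x,y$ such that $z:=[x,y]\neq1$ commutes with $x$ and $y$. Put $H:=C_G(z)$ and $A:=Z(H)$, and let $E/A$ be the centre of $C_{H/A}(xA,yA)$. Then $E$ is a definable group of class $2$ containing $x$ and $y$. So $p$ divides the order of $E/Z(E)$. This contradicts Lemma~\ref{bilinear}(i), applied to the commutator map $E/Z(E)\times E/Z(E)\to A$.

\smallskip

By saturation, Claim 1 gives the bound for Sylow subgroups. For the Fitting height we may assume, by Theorem~\ref{radical}, that $G$ is pseudosoluble.

Let $A$ be a maximal internal abelian normal subgroup of $G$. Let $B/A$ be maximal among the internal abelian normal subgroups of $G/A$ contained in $C_G(A)/A$. By maximality,
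$$A=Z(C_G(A)),\qquad B/A=(C_G(A)/A)\cap Z(C_{G/A}(B/A)),$$
so $A$ and $B$ are definable. Also $Z(B)=A$. It follows that $C_G(B)=A$: otherwise $C_G(B)/A$ would contain a non-trivial internal abelian normal subgroup of $G/A$, by which we could enlarge $B/A$.

Let $M$ be the definable $G$-module $A\oplus B/A$. All the subgroups and modules below are internal.

\smallskip

{\em Claim 2.} There is $d\in\N$ with the following property. If $V$ is a composition factor of $M$, of characteristic $p$, and $\ell\neq p$ is prime, then the elementary abelian $\ell$-subgroups of $G/C_G(V)$ have rank at most $d$.

{\em Proof of Claim.} Let $Q$ be an $\ell$-subgroup of $G$ which induces on $V$ an elementary abelian group of rank $r$. Among the kernels of the irreducible $Q$-submodules of $V$ there are $r$ distinct subgroups $K_1,\ldots,K_r$ of index $\ell$ in $Q$.

Let $M_p$ be the $p$-part of $M$, on which $Q$ acts coprimely. Then $N_i:=[C_{M_p}(K_i),Q]$ is non-zero, and $N_i\cap[M_p,K_i]=0$. For $j\neq i$ we have $K_iK_j=Q$, and hence $N_i=[N_i,Q]\leq[M_p,K_j]$.

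By Lemma~\ref{BS}(ii), there are boundedly many elements $x_{i1},\ldots,x_{is}$ of $K_i$ which have the same common fixed points in $M$ as $K_i$. The subgroups $H_i:=\sum_k(x_{ik}-1)M$ are uniformly definable. By coprime action, $H_i\cap M_p=[M_p,K_i]$. So if $0\neq w_i\in N_i$, then $w_i\in H_j$ exactly when $i\neq j$. Lemma~\ref{BS}(i) now bounds $r$.

\smallskip

Let $V$ be as in Claim 2, and put $\bar G:=G/C_G(V)$. We argue in the components. The Fitting subgroup $F$ of $\bar G$ is a $p'$-group, so its abelian subgroups have rank at most $d$. Applying Theorem~\ref{groups}(iii) to a maximal abelian normal subgroup of each Sylow subgroup of $F$, we see that $F$ has bounded rank. By Gasch\"utz's theorem, $\bar G/F$ acts faithfully and completely reducibly on $F/\Phi(\bar G)$. So $\bar G/F$ has bounded derived length, by Theorem~\ref{groups}(ii).

Thus, if $K$ is the intersection of the groups $C_G(V)$, then $G/K$ has bounded Fitting height. Finally, $K$ acts trivially on all factors of a normal series of $B$. Hence $K/C_K(B)$ is nilpotent, and $C_K(B)\leq A$ is abelian. \hfill$\Box$

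\medskip

{\em Proof of Corollary~\ref{torsion}.}
We show that $\psi(G)$ is soluble. This statement and the hypothesis depend only on the theory of $G$, so we may assume that $G$ is an ultraproduct of finite groups $G_i$. Take $d$ as in the proof above.

For $p\leq d$, an internal Sylow $p$-subgroup of $G$ has finite exponent. It is locally nilpotent by Theorem~\ref{groups}(i), and hence soluble by Lemma~\ref{hull}. So there is $c$ such that, for almost all $i$, all Sylow subgroups of $G_i$ have derived length at most $c$. Then $R(G_i)$ has derived length at most $cd$.

If $G$ is torsion-free, then no finite prime divides $|G_i|$ for almost all $i$. So the finite group $G/\psi(G)$ is trivial. \hfill$\Box$

\section{Groups of integral automorphisms}

In the next result only the group is assumed to be definable, not the module.

\begin{proposition}\label{integral}
Let $p$ be a finite prime. Let $G$ be a definable pseudosoluble group, acting internally and faithfully on an abelian pseudo-$p$-group $M$. Suppose that every element of $G$ is integral on $M$. Then $G$ has a definable soluble normal subgroup $C$ such that $G/C$ has an internal normal pseudo-$p$-subgroup of finite index and finite rank.
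\end{proposition}

\begin{proof}
Let $\cO$ be the ultrapower of $\Z_p$, so that the internal ring $\End(M)$ is an $\cO$-algebra. Since $\cO$ is a valuation domain, every finitely generated submodule of an $s$-generator $\cO$-module is generated by $s$ elements.

By saturation, there is $k\in\N$ such that every $g\in G$ is a root of a monic polynomial of degree $k$. Then $\cO[g]/p^2\cO[g]$ has at most $p^{2k}$ elements. So there is an integer $e\geq1$ with
$$g^e\in1+p^2\cO[g]\quad\text{for all }g\in G.$$
Put $X:=\{g^e:g\in G\}$ and $P:=\langle X\rangle^*$. The normal subgroup $P$ acts trivially on $M/pM$, so it is a pseudo-$p$-group. The main task is to show that $P$ is internally generated by finitely many elements, modulo a soluble normal subgroup.

\smallskip

{\em Claim 1.} If $X_1\subseteq G$ is finite, then the internal subring $E$ of $\End(M)$ generated by $X_1$ is a finitely generated $\cO$-module. If also $X_1\subseteq P$, then $\langle X_1\rangle^*$ has finite rank.

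{\em Proof of Claim.} The image of $\langle X_1\rangle^*$ in $E/pE$ has exponent dividing $e$, and so is finite by Theorem~\ref{groups}(i). It spans $E/pE$, and the first statement follows by Nakayama's Lemma in the components. The second follows from Theorem~\ref{groups}(iii), as $\langle X_1\rangle^*$ acts faithfully on the additive group of $E$.

\smallskip

For $W\in\cW_G$ and internal $L\subseteq N_G(W)$, let $W_L/W$ be the centre of the centraliser of $LW/W$ in $N_G(W)/W$. By Lemma~\ref{BS}(ii), the groups $W_L$ are uniformly definable. Choose a finite set $X_0\subseteq X$ by Lemma~\ref{BS}(iii), for the family of normalisers of all the groups $W$ and $W_L$. Any of these groups which is normalised by $X_0$ is then normalised by $P$.

\smallskip

{\em Claim 2.} Let $H$ be internal with $X_0\subseteq H\leq P$, and let $L$ be an internal normal subgroup of $H$ with $L'$ nilpotent. Then $L\leq R_c(P)$ for some $c\in\N$.

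{\em Proof of Claim.} By Lemma~\ref{hull}, $W:=(L')^\sharp$ is soluble. So $W_L$ is soluble, and it contains $L$. It is normalised by $H$, and hence by $P$. Thus $W_L\cap P$ is an internal soluble normal subgroup of $P$ containing $L$.

\smallskip

{\em Claim 3.} There is $r\in\N$ with the following property. If $X_1$ is finite and $X_0\subseteq X_1\subseteq X$, then $H:=\langle X_1\rangle^*$ has an internal normal subgroup $L$ such that $L'$ is nilpotent and $H/L$ has rank at most $r$.

{\em Proof of Claim.} Write the elements of $X_1$ as $g_i^e=1+p^2u_i$ with $u_i\in\cO[g_i]$, and let $A$ be the internal ring generated by the $u_i$. By Claim 1, $A$ is generated as an $\cO$-module by finitely many elements, say $s$. We have $H\subseteq1+p^2A$. As $A/pA$ is finite, $A$ is spanned by the words of some bounded length in the $u_i$. So the $\cO$-span of $H$ contains $p^aA$ for some $a\in\N$.

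We regard $A$ as an abstract ring; its prime ideals need not be internal. The prime radical $\fn$ of $A$ is locally nilpotent. If $Z\subseteq\fn$ is internal, then the internal ideal generated by $Z$ is spanned over $\cO$ by finitely many elements of $AZA$. Hence:
\begin{equation}
\text{every internal subset of $\fn$ lies in an internal nilpotent ideal.}\tag{$*$}
\end{equation}
The ring $A$ has at most $s$ minimal primes. Indeed, its quotient by the intersection of $m$ of them contains a direct sum of $m$ non-zero cyclic $\cO$-modules.

For a minimal prime $\fP$, let $K_\fP$ be the group of those $h\in H$ which are central in $A/\fP$. If $p\in\fP$ then $K_\fP=H$. We show that if $p\notin\fP$, then

(a) $A/\fP$ is a direct sum of at most $r_0$ cyclic $\cO$-modules, where $r_0$ depends only on $k$, and

(b) $H/K_\fP$ has no non-trivial soluble normal subgroup.

The image $D$ of $\cO$ in $A/\fP$ is a valuation domain of characteristic $0$, and $A/\fP$ is a finitely generated torsion-free $D$-module, hence free. Let $F$ be an algebraic closure of the fraction field of $D$. A finite-dimensional prime algebra over a field is simple, so $\bar A:=(A/\fP)\otimes_DF$ is semisimple. It is spanned by the image of $H$. Let $\mathbf H$ be the Zariski closure of this image in $\bar A^\times$. Let $V$ be the direct sum of one copy of each simple $\bar A$-module.

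The eigenvalues of any $h\in H$ on $V$ lie in $1+p^2\bar D$, where $\bar D$ is a valuation ring of $F$ lying over $D$. This multiplicative group is torsion-free, so the Zariski closure of $\langle h\rangle$ is connected. Hence $\mathbf H$ is connected. It is reductive, since $V$ is faithful and completely reducible. As $H/K_\fP$ is dense in the connected semisimple centreless group $\mathbf H/Z(\mathbf H)$, statement (b) follows.

The linear dependence of $1,h,\ldots,h^k$ is a closed condition, so it holds for all $h\in\mathbf H$. Therefore a maximal torus of $\mathbf H$ has at most $k$ distinct weights on $V$. It follows that $\mathbf H$ has rank at most $k$, and that $V$ has at most $k$ irreducible summands. Moreover, each of their highest weights $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle<k$ for all simple roots $\alpha$. So $\dim V$, and hence $\dim\bar A$, is bounded in terms of $k$. This proves (a).

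Let $K$ be the intersection of all the $K_\fP$, and put $U:=H\cap(1+\fn)$. Then $[K,H]\leq U$. Write $K=K_1\cap\cdots\cap K_m$ irredundantly, where $K_i=K_{\fP_i}$; thus $p\notin\fP_i$. We bound $m$ independently of $X_1$.

Put $N_i:=\bigcap_{j\neq i}K_j$. By (b), the image of $N_i$ in $H/K_i$ is insoluble. So there are $y_i\in N_i$, and $x_i$ in the abstract derived subgroup of $N_i$, with $[x_i,y_i]\notin K_i$. For $i\neq j$ we have $[N_i,N_j]\leq K$, and the Three Subgroups Lemma gives $[x_i,y_j]\in U$.

By $(*)$, these commutators $[x_i,y_j]$ all lie in one internal nilpotent normal subgroup $Y$ of $H$. The group $W:=Y^\sharp$ is soluble and is normalised by $H$. So $W\cap H\leq K_i$ for each $i$, by (b). Therefore $x_i\in T(W,y_j)$ exactly when $i\neq j$. Since $W\in\cW_G$, Lemma~\ref{BS}(i) gives $m\leq d$, where $d$ depends only on $G$.

By (a), the $\cO$-module $A/(\fP_1\cap\cdots\cap\fP_m)$ is generated by $dr_0$ elements. Expressing the $s$ generators of $A$ in terms of these uses only finitely many elements of $\fP_1\cap\cdots\cap\fP_m$. They generate an internal ideal $J\subseteq\fP_1\cap\cdots\cap\fP_m$ such that $A/J$ has additive rank at most $dr_0$.

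Put $L:=H\cap(1+J)$. Then $L\leq K$, so $L'$ is nilpotent by $(*)$. The group $H/L$ acts faithfully on the additive group of $A/J$. By Theorem~\ref{groups}(iii), its rank is bounded in terms of $dr_0$. This proves the claim.

\smallskip

By Claims 2 and 3, for any $x_0,\ldots,x_r\in X$ there is $c$ such that $\langle x_0,\ldots,x_r\rangle^*$ has rank at most $r$ modulo $R_c(P)$. By saturation, one value of $c$ works for all such tuples. So no $r+1$ elements of $X$ are independent in the Frattini quotient of $P/R_c(P)$. Hence $P/R_c(P)$ is internally generated by $r$ elements, and by Claim 1 it has finite rank.

By Lemma~\ref{envelope}(i), $R_c(P)$ lies in a definable soluble normal subgroup $S$ of $G$. Put $\bar P:=PS/S$ and $C:=C_G(\bar P)$, a definable normal subgroup. The $e$th powers of the elements of $C/S$ lie in $\bar P$, so they are central in $C/S$. Thus the central quotient of $C/S$ is a definable pseudosoluble group of finite exponent. By Corollary~\ref{torsion}, $C$ is soluble.

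Finally, $G/C$ embeds in $\Aut(\bar P)$. The kernel of its action on the Frattini quotient of $\bar P$ is a pseudo-$p$-group of finite index. It has finite rank by Theorem~\ref{groups}(iii).
\end{proof}

\section{Proof of Theorem~\ref{main}}

If the theorem fails, choose a counterexample in $\C$ for each $d$, and take an ultraproduct. It therefore suffices to consider an NIP ultraproduct $G_0$ of finite groups, internally embedded in $\GL_n(R)$ where $R$ is an ultraproduct of commutative rings, and to find internal subgroups $S\leq H$ satisfying (i)--(iii) for some finite $d$. By Theorem~\ref{radical}, $G:=\psi(G_0)$ is a definable pseudosoluble normal subgroup of finite index. We work in $G$.

For each prime ideal $\fp$ of $R$, internal or not, let $\rho_\fp:G\to\GL_n(F_\fp)$ be the natural map, where $F_\fp$ is an algebraic closure of the fraction field of $R/\fp$. Let $U$ be the intersection of the kernels of the $\rho_\fp$. If $g\in U$, then the entries of $g-1$ are nilpotent. Finitely many nilpotent elements of $R$ generate an internal nilpotent ideal $I$, and the subgroup $G\cap(1+M_n(I))$ is nilpotent. Hence:
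\begin{equation}
\text{every finite subset of $U$ lies in an internal nilpotent normal subgroup.}\tag{$\dagger$}
\end{equation}
Let $k$ bound the derived lengths of soluble linear groups of degree $n$ over fields, as in Theorem~\ref{groups}(ii).

\smallskip

{\em Claim 1.} Let $B$ be an internal pseudonilpotent subgroup of $G$, and let $\sigma\in N_G(B)$. If all elements of $\sigma B$ are conjugate in $G$, then $B$ is soluble.

{\em Proof of Claim.} Fix $\fp$, put $s:=\rho_\fp(\sigma)$, and let $\mathbf B$ be the Zariski closure of $\rho_\fp(B)$. All elements of $s\mathbf B$ have the same characteristic polynomial.

Suppose that the identity component $\mathbf B^\circ$ is insoluble. Replace $F_\fp^n$ by the direct sum of its composition factors under $\langle s,\mathbf B\rangle$. This does not affect characteristic polynomials. The image of $\mathbf B^\circ$ is now reductive, and its derived group $\mathbf D$ is non-trivial.

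Choose $b\in\mathbf D$ such that $sb$ normalises a Borel subgroup of $\mathbf D$ and a maximal torus in it. Then $sb$ permutes the positive coroots, so it centralises the non-trivial cocharacter $\lambda$ which is their sum. On the weight space of $\lambda$ of weight $j$, the eigenvalues of $sb\lambda(t)$ are those of $sb$ multiplied by $t^j$. Some non-zero weight occurs, so the characteristic polynomial of $sb\lambda(t)$ varies with $t$. This contradiction shows that $\mathbf B^\circ$ is soluble.

The finite group $\mathbf B/\mathbf B^\circ$ is an abstract quotient of $B$. Write $B$ as the direct product of its internal Sylow subgroups $B_\ell$, for the primes $\ell$ dividing $|\mathbf B/\mathbf B^\circ|$, and an internal Hall subgroup for the remaining primes. In $B_\ell$ every element has an $m$th root whenever $\ell\nmid m$, so the image of $B_\ell$ is an $\ell$-group. Similarly, the Hall subgroup has trivial image. Thus $\mathbf B/\mathbf B^\circ$ is nilpotent.

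Hence $\rho_\fp(B)$ is soluble, of derived length at most $k$, for every $\fp$. So the internal set $X$ of values in $B$ of the $k$th derived word is contained in $U$. By $(\dagger)$ and Lemma~\ref{hull}, $X^\sharp$ is soluble. It contains $B^{(k)}$, and the claim follows.

\smallskip

{\em Claim 2.} Let $K$ be an insoluble internal normal subgroup of $G$, and let $m\in\N$. Then $K$ contains an internal nilpotent normal subgroup of $G$ of derived length at least $m$.

{\em Proof of Claim.} As $K$ is pseudosoluble, some term $K_1$ of its internal derived series has derived length exactly $k+m$. The abstract $k$th derived subgroup of $K_1$ has derived length $m$, and it lies in $U$. Some finite subset of it generates a group of derived length $m$. Apply $(\dagger)$ to this subset, and intersect with $K$.

\smallskip

By saturation, there is a bound $c_0$ on the derived lengths of the groups $B$ in Claim 1. By Lemma~\ref{envelope}(i), there is a bound $c_1\geq1$ on the derived lengths of the groups $R_{c_0}(Y)$, for $Y\leq G$ internal. The same lemma gives a definable soluble normal subgroup $S_0$ of $G$ containing $R_{c_1}(G)$.

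\smallskip

{\em Claim 3.} If $Y$ is a definable nilpotent normal subgroup of $G$, then every $\sigma\in G$ is integral on the upper central factors of $YS_0/S_0$.

{\em Proof of Claim.} Take $B$ as in Proposition~\ref{coset}. By Claim 1, $B\leq R_{c_0}(Y)$. The latter group is normal in $G$ and has derived length at most $c_1$, so it lies in $S_0$. Hence $YS_0/S_0$ is a quotient of $Y/B$, and Proposition~\ref{coset}(ii) applies.

\smallskip

{\em Claim 4.} There is a definable nilpotent normal subgroup $Y$ of $G$ such that $C_G(YS_0/S_0)$ is soluble.

{\em Proof of Claim.} Let $S_0$ have derived length $m$. By Claim 2 and saturation, there is $c\in\N$ with the following property: every internal normal subgroup $K$ of $G$ with $K^{(c)}\neq1$ contains an internal normal subgroup of $G$ of class at most $c$ and derived length at least $m+2$. Such a subgroup is non-abelian modulo $S_0$.

Let $K$ be the intersection of the groups $C_G(YS_0/S_0)$, over all internal normal subgroups $Y$ of class at most $c$. Any such $Y$ contained in $K$ is abelian modulo $S_0$. So $K^{(c)}=1$. By Lemma~\ref{BS}(ii), finitely many of these groups $Y$ suffice to give the intersection $K$. Their product is nilpotent, and we apply Lemma~\ref{envelope}(ii) to it.

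\smallskip

Take $Y$ as in Claim 4, and let $M$ be the direct sum of the upper central factors of $YS_0/S_0$. The group $C_G(M)$ induces a nilpotent group of automorphisms of $YS_0/S_0$, so it is soluble.

By Section 4, there is $d_0\in\N$ such that the internal Sylow subgroups of $Y$ for primes greater than $d_0$ are abelian. Their product is an abelian normal subgroup of $G$, and hence lies in $S_0$. So $M=\bigoplus_{p\leq d_0}M_p$, where $M_p$ is the $p$-part of $M$.

Each $C_G(M_p)$ is definable, by Lemma~\ref{BS}(ii). By Claim 3, Proposition~\ref{integral} applies to the action of $G/C_G(M_p)$ on $M_p$. Let $C_p/C_G(M_p)$ be the soluble normal subgroup which it provides, and put $S_1:=\bigcap_{p\leq d_0}C_p$. Then $S_1$ is soluble. The quotient $G/S_1$ embeds in $\prod_pG/C_p$. So it has an internal normal subgroup of finite index which is a direct product of pseudo-$p$-groups of finite rank, for $p\leq d_0$.

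It remains to arrange normality in $G_0$. Choose $c$ with $S_1\leq R_c(G)$, and put $S:=R_c(G)$. This is soluble by Lemma~\ref{envelope}(i). Let $H/S$ be the product of the largest internal normal $p$-subgroups of $G/S$, for $p\leq d_0$. Then $S$ and $H$ are normal in $G_0$, the group $H/S$ has finite rank, and $|G_0:H|$ is finite. \hfill$\Box$

\medskip

{\em Proof of Corollary~\ref{profinite}.}
The quotients of $\Gamma$ by the given congruence subgroups are uniformly interpretable in an NIP structure. So they form an NIP class, by \cite[Lemma 3.2]{mt12}. Each embeds in a group $\GL_n(R/I)$. Let $d$ be given by Theorem~\ref{main}.

For each quotient, the pairs $(S,H)$ satisfying (i)--(iii) form a non-empty finite set. These conditions pass to homomorphic images, so the sets form an inverse system. An element of the inverse limit gives closed normal subgroups $S\leq H$ of $\Gamma$, with $S$ soluble and $H$ open, such that $H/S$ is a finite product of pro-$p$ groups of finite rank. Such groups are $p$-adic analytic \cite{ddms}. \hfill$\Box$

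\begin{remark}\label{final}
1. Both $S$ and $H/S$ are needed in Theorem~\ref{main}. The elementary abelian $p$-groups form an NIP class of unbounded rank, and they embed in groups $\GL_2(\F_{p^k})$. On the other hand, the congruence quotients of any closed subgroup of $\GL_n(\Z_p)$ form an NIP class, by \cite[Theorem 1.1]{mt16}.

2. We expect the conclusion of Theorem~\ref{main} to hold for every NIP class of finite groups. Linearity was used only in Claims 1 and 2 of this section. So it would be enough to prove those two claims for an arbitrary pseudosoluble NIP ultraproduct. We have not been able to do this, even for classes of $p$-groups with $p$ fixed.
\end{remark}

\end{document}
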